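\documentclass[10pt]{amsart}
\usepackage{amsmath, amsthm, amsfonts, amssymb, parskip}
\usepackage[letterpaper, margin=3cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\CP}{{\mathbb{CP}}}
\newcommand{\RP}{{\mathbb{RP}}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\fq}{{\mathfrak q}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\Pf}{{\mathrm{Pf}}}
\newcommand{\eps}{\varepsilon}

\title{Spin$^k$ structures up to cobordism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every $k$, we find the smallest dimension of a closed oriented manifold which is not cobordant to a spin$^k$ manifold. It is given by a closed formula and grows like $2^k$, even though manifolds which are not themselves spin$^k$ occur in dimensions linear in $k$. Along the way, we find the first Stiefel--Whitney obstruction to a spin$^k$ structure, and show that $w_5$ is the only obstruction to being spin$^h$ up to cobordism. We then treat non-orientable manifolds and more highly connected targets. Every closed $n$--manifold is cobordant to one which embeds in a spin manifold with codimension $\log_2 n + O(1)$, in a string manifold with codimension $O((\log n)^2)$, and so on, and all of these orders of growth are optimal.
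\end{abstract}

\maketitle

\section{Introduction}

A closed oriented manifold has the Stiefel--Whitney numbers of a spin manifold exactly when its numbers divisible by $w_2$ vanish \cite{ABP}. For spin$^c$ manifolds, the same holds with $w_3$ in place of $w_2$ \cite[Chapter XI]{Stong}.

Albanese and Milivojevi\'c \cite{AM} treat spin and spin$^c$ as the first two in a sequence of conditions. An orientable manifold $M$ is \textit{spin$^k$} if it carries an orientable rank $k$ bundle $E$ with $w_2(E) = w_2(M)$, or equivalently, if it embeds in a spin manifold with codimension $k$. The case $k = 3$ is called spin$^h$. They prove that no single $k$ works for all manifolds: when $n \geq 32$ is a power of two, their $n$--dimensional examples require $k \geq n/4$. In the other direction, as noted in \cite{AL}, Cohen's immersion theorem \cite{Cohen} shows that $k = n - \alpha(n)$ suffices, where $\alpha(n)$ is the number of ones in the binary expansion of $n$.

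The obstruction behind these examples depends on the rational cohomology of the manifold, and is not a cobordism invariant. This leaves the following open:

\begin{question}\label{Q1}
What is the smallest dimension of a closed oriented manifold which is not cobordant to a spin$^k$ manifold?
\end{question}

One can also drop the orientation, and ask more of the ambient manifold. Call a manifold \textit{$r$--parallelisable} if its stable tangent bundle is trivial on the $r$--skeleton. For $r = 1, 2, 4$, this means orientable, spin, and string respectively.

\begin{question}\label{Q2}
What is the smallest $k = \kappa_r(n)$ such that every closed manifold of dimension at most $n$ is cobordant to one which embeds in an $r$--parallelisable manifold with codimension $k$?
\end{question}

For immersions in Euclidean space, cobordism is of little help. Brown \cite{Brown} proved that codimension $n - \alpha(n)$ suffices up to cobordism, and when $n$ is a power of two, nothing cobordant to $\RP^n$ does better. We will see that the situation here is very different.

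In section 2, we extend the two classical criteria above to the spin$^h$ case (Theorem \ref{spinh}):

\begin{theorem}
A closed oriented manifold is cobordant to a spin$^h$ manifold if and only if its Stiefel--Whitney numbers divisible by $w_5$ vanish.
\end{theorem}

In section 3, we find how the sequence $w_2, w_3, w_5$ continues; the lack of known obstructions for $k > 3$ is pointed out in \cite{AL}. Set
$$d_k = 2^k - 1 + 2^{k/2}\cos(k\pi/4) \quad \text{if } 4 \nmid k, \qquad\qquad d_k = d_{k-1} \quad \text{if } 4 \mid k.$$
We show that $d_k$ is the lowest degree of a non-zero class in $H^*(BSO;\ZZ_2)$ which vanishes on all spin$^k$ bundles (Theorem \ref{relations}).

In section 4, we prove our main result, a complete answer to Question \ref{Q1} (Theorem \ref{main}):

\begin{theorem}
The smallest dimension $n_k$ of a closed oriented manifold which is not cobordant to a spin$^k$ manifold is $d_k - 1$ for every $k \geq 5$. The first values are as follows:
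$$\begin{array}{c|cccccccccccc}
k & 1 & 2 & 3 & 4 & 5 & 6 & 7 & 8 & 9 & 10 & 11 & 12\\ \hline
n_k & 4 & 5 & 9 & 9 & 26 & 62 & 134 & 134 & 526 & 1022 & 2014 & 2014
\end{array}$$
\end{theorem}

In particular, every closed oriented $n$--manifold is cobordant to a spin$^k$ manifold once $k \geq \log_2 n + 2$.

In section 5, we turn to Question \ref{Q2}. Let $\varphi(r)$ be the number of integers $0 < j \leq r$ with $j \equiv 0, 1, 2, 4 \bmod 8$. We obtain the following (Theorems \ref{pin} and \ref{tower}):

\begin{theorem}
The following hold:
\begin{enumerate}
\item For odd $k \geq 5$, we have $\kappa_2(n) \leq k$ if and only if $n < d_k$. Hence $\kappa_2(n) = \log_2 n + O(1)$.
\item For fixed $r \geq 1$ and $a = \varphi(r) - 1$, as $n \to \infty$ we have
$$(1 - o(1))\frac{(\log_2 n)^a}{(a+1)!} \leq \kappa_r(n) \leq (1 + o(1))\frac{(\log_2 n)^a}{a!}.$$
\end{enumerate}
\end{theorem}

So the fact that codimension one suffices for orientable targets, which is the starting point of \cite{AM}, is the case $a = 0$ of a general pattern.

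The closest earlier work is the determination of spin$^h$ cobordism by Buchanan--McKean \cite{BM} and Mills \cite{Mills}, which we use only for Theorem \ref{spinh}. The polynomials in section 3 come from the invariant theory of finite orthogonal groups, for which see Kropholler--Mohseni Rajaei--Segal \cite{KMS}. We construct them from scratch, as we need to know that their degrees are minimal. The idea of producing manifolds from free summands over the Steenrod algebra goes back to \cite{ABP} and \cite{Mar74}.

\section{Spin$^h$ structures up to cobordism}

Manifolds are smooth, and are closed whenever cobordism is being discussed. Cohomology has $\ZZ_2$ coefficients, $\cA$ is the Steenrod algebra, and $U$ denotes a Thom class, always placed in degree zero. The characteristic classes of a manifold are those of its stable normal bundle $\nu$; for orientable manifolds, the normal and tangential $w_2$ and $w_5$ agree. For a spectrum $X$, each $x \in \pi_nX$ gives a functional $\langle -, x\rangle$ on $H^nX$. It is \textit{$\cA$--linear}, i.e.\ it vanishes on the image of every operation of positive degree.

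We use the following facts \cite[Chapters VI and IX]{Stong}. The spectrum $MO$ is a wedge of suspensions of $H\ZZ_2$, and 2--locally $MSO$ is a wedge of suspensions of $H\ZZ_2$ and $H\ZZ$. Every class in $\Omega^{SO}_n$ is the sum of a stably complex class and a class of order at most two. Oriented manifolds with the same Stiefel--Whitney numbers differ by an element of $2\Omega^{SO}_n$.

\begin{lemma}\label{numbers}
Let $k \geq 2$. An oriented manifold is oriented cobordant to a spin$^k$ manifold if and only if it has the same Stiefel--Whitney numbers as one.
\end{lemma}

\begin{proof}
Every element of $2\Omega_n^{SO}$ is represented by a stably complex manifold, which is spin$^c$ and hence spin$^k$.
\end{proof}

Let $B_r$ be the $r$--connected cover of $BO$, so that $B_2 = BSpin$. Let $P_r \subset H^*(BO)$ be the set of classes $y$ which pull back to $1\otimes y$ under the Whitney sum map $B_r\times BO \to BO$.

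\begin{lemma}\label{kernel}
The set $P_r$ is a Hopf subalgebra. It is polynomial, with one generator in each degree $i \geq 1$ such that $\alpha(i-1) < \varphi(r)$. If $\xi$ is a stable bundle over $Y$, then the kernel of the Whitney sum map $H^*(BO) \to H^*(B_r\times Y)$ is the ideal generated by $\{y \in P_r \mid y(\xi) = 0\}$.
\end{lemma}

\begin{proof}
By definition, $P_r$ is the Hopf kernel of $H^*(BO) \to H^*(B_r)$. Let $R \subset H^*(BO)$ be a graded subspace mapping isomorphically onto the image of this map. By \cite{MM}, $P_r$ is a Hopf subalgebra and multiplication $R\otimes P_r \to H^*(BO)$ is bijective. Stong \cite{St63} showed that the image is polynomial, with one generator in each degree $i$ such that $\alpha(i-1) \geq \varphi(r)$. As $P_r$ has no nilpotents, it is polynomial by Borel's theorem, and its Poincar\'e series determines the degrees of the generators.

Write a class as $\sum \rho_jy_j$, where $\{\rho_j\}$ is a homogeneous basis of $R$ and $y_j \in P_r$. It pulls back to $\sum(\rho_j\otimes 1 + \cdots)(1\otimes y_j(\xi))$, where the omitted terms have lower degree in the first factor. Considering the $\rho_j$ of largest degree with $y_j(\xi) \neq 0$, we see that the pullback is zero only if every $y_j(\xi)$ is.
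\end{proof}

Let $K = H^*(K(\ZZ_2, 2)) = \ZZ_2[\theta_0, \theta_1, \dots]$, where $\theta_0$ is the fundamental class and $\theta_{j+1} = Sq^{2^j}\theta_j$ has degree $2^{j+1} + 1$. Setting $\theta_0 = w_2$ embeds $K$ in $H^*(BO)$ and in $H^*(BSO)$, and $P_2 = K[w_1]$. In $H^*(BSO)$ we have $\theta_1 = w_3$ and $\theta_2 + \theta_0\theta_1 = w_5$.

A manifold is spin$^k$ if and only if $\nu$ is stably the sum of a spin bundle and an oriented rank $k$ bundle. So the classes of spin$^k$ manifolds form the image on homotopy groups of the map of $MSpin$--modules
$$MSpin^k := MSpin\wedge\Sigma^{-k}MSO(k) \to MSO.$$
The kernel of this map in cohomology is $J_kU$, where $J_k \subset H^*(BSO)$ is the ideal of classes which vanish on all spin$^k$ bundles. By Lemma \ref{kernel}, $J_k$ is generated by
$$\fp_k = \ker\big(K \to H^*(BSO(k))\big).$$

\begin{theorem}\label{spinh}
A closed oriented manifold $M$ is cobordant to a spin$^h$ manifold if and only if its Stiefel--Whitney numbers divisible by $w_5$ vanish.
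\end{theorem}

\begin{proof}
Necessity is clear, as $w_5$ vanishes in $H^*(BSO(3))$ and belongs to $K$.

Let $\mathfrak{a} \subset \fp_3$ be the smallest ideal of $K$ which contains $w_5$ and is closed under $\cA$. In $K/\mathfrak{a}$ we have $Sq^2\theta_1 = \theta_0\theta_1$, so the subalgebra generated by $\theta_0$ and $\theta_1$ is closed under $\cA$, and is therefore everything. As $K/\mathfrak{a}$ surjects onto $H^*(BSO(3)) = \ZZ_2[w_2, w_3]$, we conclude that $\mathfrak{a} = \fp_3$.

By the Wu formula, the classes $y \in H^*(BSO)$ with $\langle yy', [M]\rangle = 0$ for all $y' \in H^*(BSO)$ form an ideal closed under $\cA$. By assumption it contains $w_5$, and so it contains $J_3$. The map $H^*(MSO) \to H^*(MSpin^3)$ is onto, because both $H^*(BSO) \to H^*(BSpin)$ and $K \to H^*(BSO(3))$ are. Hence the Stiefel--Whitney numbers of $M$ descend to an $\cA$--linear functional on $H^*(MSpin^3)$.

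By \cite[Theorem 1.1]{BM} or \cite{Mills}, $MSpin^3$ is 2--locally a wedge of suspensions of $H\ZZ_2$, $ksp$, and the fiber of $ko \to H\ZZ_2$. The first two have cyclic cohomology. The cohomology of the third has two generators, which detect lifts of $2$ and $\eta$. So every $\cA$--linear functional comes from a homotopy class, and Lemma \ref{numbers} applies.
\end{proof}

\begin{remark}
It is asked in \cite[Remark 3.11]{AM} whether the torsion hypothesis in their theorem on non-compact 6-- and 7--manifolds can be removed. It can. If $M$ is orientable of dimension $n \leq 7$, then $Sq^4$ vanishes on $H_c^{n-4}(M)$, so the Wu class $v_4 = w_4(TM) + w_2(TM)^2$ is zero by Poincar\'e duality. Thus $p_1(TM)$ is an integral lift of $w_4(TM)$, so $W_5(TM) = 0$, and $M$ is spin$^h$ by \cite[Theorem 3.10]{AM}.
\end{remark}

\section{Characteristic classes which vanish on spin$^k$ bundles}

A \textit{quadratic space} is a finite-dimensional $\ZZ_2$--vector space $V$ with a quadratic form $q$; we write $b$ for the polar form. It is \textit{non-degenerate} if $b$ is, and a vector $v$ is \textit{singular} if $q(v) = 0$. We recall the classification.

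A non-degenerate space is an orthogonal sum of planes. It is determined by its dimension $2m$ and the sign $\eps$ in $\sum_v(-1)^{q(v)} = \eps2^m$, and we denote it by $V_m^{\eps}$. The number of non-zero singular vectors in $V^{\eps}_{m+1}$ is
$$d(m, \eps) = 2^{2m+1} - 1 + \eps2^m,$$
and $v^{\perp}/\langle v\rangle \cong V_m^{\eps}$ for each such $v$. In dimension $2m + 1$ there is a unique space $V_m^{\circ}$ for which the radical of $b$ is a line on which $q \neq 0$. It contains both $V_m^+$ and $V_m^-$.

The class $q$ in the polynomial ring $H^*(BV)$ determines a map $K \to H^*(BV)$, whose kernel is a prime ideal $\fp(V)$. If the form on $V'$ is pulled back from $V$ along a linear map, then $\fp(V) \subset \fp(V')$. Let $x$ be the generic point of $V$, let $F$ be the Frobenius map which squares coordinates, and put $x_i = F^ix$. Then $\theta_j$ restricts to $b(x_0, x_j)$ for $j \geq 1$, so on $V$ we have
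\begin{equation}\label{gram}
q(x_i) = \theta_0^{2^i}, \qquad b(x_i, x_j) = \theta_{j-i}^{2^i} \quad (i < j).
\end{equation}
If $\dim V = s$, then $x_0, \dots, x_{s-1}$ is a basis over the function field, since the Moore determinant is non-zero. Moreover, $d\theta_j = b(x_j, dx)$ for all $j \geq 0$. By the Jacobian criterion, $\theta_0, \dots, \theta_{2m-1}$ are therefore algebraically independent on $V_m^{\eps}$.

\begin{lemma}\label{lower}
Let $m \geq 1$ and $f \in \fp(V_m^{\eps})$. The restriction of $f$ to $V_{m+1}^{\eps}$ is divisible by the product of the linear forms $b(v, -)$, where $v$ runs over the non-zero singular vectors. If $f \neq 0$, then $\deg f \geq d(m, \eps)$.
\end{lemma}

\begin{proof}
The form on each such hyperplane $v^{\perp}$ is pulled back from $V_m^{\eps}$. So $f$ vanishes on $v^{\perp}$, which gives the first claim. If $f \neq 0$, then by algebraic independence there is a largest $s \geq m$ with $f \in \fp(V_s^{\eps})$. The first claim, applied to $s$, gives $\deg f \geq d(s, \eps) \geq d(m, \eps)$.
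\end{proof}

For a finite set $S$ of non-negative integers of even size, let $\Pf_S \in K$ be the Pfaffian of the alternating matrix with entries $\theta_{j-i}^{2^i}$ for $i < j$ in $S$. It has degree $\sum_{i \in S}2^i$.

\begin{lemma}\label{upper}
For $m \geq 1$, the ideal $\fp(V_m^{\eps})$ contains a non-zero element of degree $d(m, \eps)$.
\end{lemma}

\begin{proof}
For $0 \leq i \leq 2m$, put $p_i = \Pf_{\{0, \dots, 2m\}\setminus\{i\}}$, and consider the half-discriminant
$$\delta = \sum_i\theta_0^{2^i}p_i^2 + \sum_{i < j}\theta_{j-i}^{2^i}p_ip_j \in K.$$
It has degree $2^{2m+2} - 2 = d(m, +) + d(m, -)$. By \eqref{gram}, on any quadratic space $\delta$ restricts to $q(w)$, where $w = \sum p_ix_i$. The vector $w$ is orthogonal to every $x_j$ with $j \leq 2m$, as $b(x_j, w)$ is a Pfaffian with a repeated index. So on $V_m^{\pm}$ we have $w = 0$. On $V_m^{\circ}$ we have $p_{2m} \neq 0$, so $w$ is a non-zero vector in the radical and $q(w) \neq 0$. Thus $\delta$ is a non-zero element of both $\fp(V_m^+)$ and $\fp(V_m^-)$.

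Choose irreducible factors $\Omega^{\pm} \in \fp(V_m^{\pm})$ of $\delta$. If they are distinct, then their product divides $\delta$, and Lemma \ref{lower} forces $\deg\Omega^{\pm} = d(m, \pm)$.

Suppose instead that $\Omega^+ = \Omega^-$. By algebraic independence, the prime $\fp(V_m^{\pm})\cap\ZZ_2[\theta_0, \dots, \theta_{2m}]$ has height one, so it is generated by $\Omega^{\pm}$. Over an algebraic closure of $\ZZ_2$, the images of $V_m^+$ and $V_m^-$ under $(\theta_0, \dots, \theta_{2m})$ are then dense constructible subsets of the same irreducible hypersurface. Hence there are points $x$ of $V_m^+$ and $y$ of $V_m^-$, over this field, at which $\theta_0, \dots, \theta_{2m}$ take the same values and $p_{2m} \neq 0$.

The vectors $x_i = F^ix$ with $i < 2m$ form a basis, as do the vectors $y_i = F^iy$. By \eqref{gram}, the linear map $g$ with $g(x_i) = y_i$ for $i < 2m$ is an isometry. Since $b(x_i, x_{2m}) = b(y_i, y_{2m})$ for all $i < 2m$, it also satisfies $g(x_{2m}) = y_{2m}$. So $g$ commutes with $F$, and restricts to an isometry $V_m^+ \cong V_m^-$ of the fixed points. This is a contradiction.
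\end{proof}

For $k \leq 4$, the first non-zero elements of $J_k$ are $w_2, w_3, w_5, w_5$. In general, we have the following:

\begin{theorem}\label{relations}
Let $k \geq 5$. There is a non-degenerate quadratic space $W$ of dimension at least six, and a non-zero class $e \in H^{d_k}(BW)$, such that:
\begin{enumerate}
\item the map $K \to H^*(BW)$ is injective in degrees at most $d_k + 5$,
\item this map sends $\fp_k$ into the ideal generated by $e$,
\item $Sq^1e = Sq^2e = 0$.
\end{enumerate}
The ideal $J_k$ is zero in degrees below $d_k$, and has exactly one non-zero element $\Omega_k$ in degree $d_k$. This element lies in $K$ and satisfies $Sq^1\Omega_k = Sq^2\Omega_k = 0$.
\end{theorem}

\begin{proof}
The cohomology of $BSO(k)$ injects into that of the diagonal subgroup $D_k$, which we view as the vectors of even weight in $\ZZ_2^k$. So $\fp_k = \fp(D_k)$, where $q = w_2$ is half the weight and $b$ is the dot product. Note that
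$$\sum_{v \in D_k}(-1)^{q(v)} = \operatorname{Re}\,(1 + i)^k = 2^{k/2}\cos(k\pi/4).$$
The radical of $b$ is zero for odd $k$, and is spanned by $(1, \dots, 1)$ for even $k$. There are three cases.

If $k = 2m + 1$, then $D_k \cong V_m^{\eps}$ with $d(m, \eps) = d_k$. Take $W = V_{m+1}^{\eps}$, and let $e$ be the product of the forms $b(v, -)$ over all non-zero singular $v$. Then (2) follows from Lemma \ref{lower}, and Lemma \ref{upper} gives a non-zero $\Omega_k \in \fp_k$ of degree $d_k$.

If $k = 2m + 2 \equiv 2 \bmod 4$, then $D_k \cong V_m^{\circ}$ and $d_k = 2^k - 1$. Take $W = V_{m+1}^+$, and let $e$ be the product of the forms $b(v, -)$ over all non-zero $v$. The hyperplane $v^{\perp}$ is isometric to $V_m^{\circ}$ if $q(v) = 1$, and its form is pulled back from $V_m^+ \subset V_m^{\circ}$ if $q(v) = 0$. This gives (2). Put $\Omega_k = \Pf_{\{0, \dots, k-1\}}$, which has degree $d_k$. By \eqref{gram}, it vanishes on $D_k$, whose dimension is $k - 1$, but not on $W$.

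If $4 \mid k$, then $q$ vanishes on the radical, and the quotient by the radical is $D_{k-1}$. So $\fp_k = \fp_{k-1}$, and we use the $W$, $e$, and $\Omega_{k-1}$ of the first case.

Write $\dim W = 2h$, so that $h = m + 1 \geq 3$. Since $d(h, \pm) > d_k + 5$, statement (1) follows from Lemma \ref{lower}.

For (3), we have $Sq^je = \sigma_je$, where $\sigma_j$ is the $j^{\mathrm{th}}$ elementary symmetric function of the linear factors of $e$. Homogeneous polynomials of degree one or two over $\ZZ_2$ are determined by their values. At a non-zero vector $w$, the values of $\sigma_1$ and $\sigma_2$ are $c$ and $\binom{c}{2}$, where $c$ is the number of factors which are non-zero on $w$. In the second case $c = 2^{2h-1}$. In the first,
$$c = \tfrac{1}{4}\sum_v\big(1 + (-1)^{q(v)}\big)\big(1 - (-1)^{b(v, w)}\big) = 2^{2h-2} + \eps2^{h-2}\big(1 - (-1)^{q(w)}\big).$$
Either way $4 \mid c$, so $\sigma_1 = \sigma_2 = 0$.

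Finally, by (1) and (2), $\fp_k$ is zero below degree $d_k$, and any non-zero element of degree $d_k$ restricts to $e$. The remaining claims follow from (1), (3), and the fact that $\fp_k$ generates $J_k$.
\end{proof}

\begin{example}\label{five}
Put $s = \theta_2 + \theta_0\theta_1$, $y = \theta_3 + \theta_0^2\theta_2 + \theta_1^3$, and $z = \theta_4 + \theta_0^4\theta_3 + \theta_1^4\theta_2$. On $BSO(5)$, the class $\theta_j$ with $j \geq 1$ is the power sum of degree $2^j + 1$ in the Stiefel--Whitney roots. Newton's identities give
$$s = w_5, \qquad y = w_4w_5, \qquad z = w_4^3w_5 + w_3w_4w_5^2 + w_2w_5^3.$$
Eliminating $w_4$, we obtain the class $\Omega_5 = y^3 + \theta_1s^3y + \theta_0s^5 + s^2z$ of degree $27$.
\end{example}

\section{Existence of manifolds which are not cobordant to spin$^k$ manifolds}

We need a way of turning homology classes into manifolds. Fix $r \geq 1$ and put $a = \varphi(r) - 1$. Let $\cA_a \subset \cA$ be the finite Hopf subalgebra generated by $Sq^1, Sq^2, \dots, Sq^{2^a}$. Its top degree $t$ contains a single non-zero element $\tau$, which is annihilated by all elements of $\cA_a$ of positive degree. In the spin case $r = 2$, we have $t = 6$ and $\tau = Sq^2Sq^3Sq^1$. Let $MB_r$ be the Thom spectrum of $B_r$.

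\begin{lemma}\label{transfer}
For $MB_r$--module spectra $X$, there are homomorphisms $\Phi \colon H_{n+t}(X) \to \pi_nX$, natural for module maps, with the following properties.
\begin{enumerate}
\item If $y \in H^nX$ pulls back to $U\otimes y$ under the action $\mu \colon MB_r\wedge X \to X$, then $\langle y, \Phi(z)\rangle = \langle\tau y, z\rangle$.
\item For $X = MO$, the map $\Phi$ is surjective.
\item Suppose $r = 2$ and $x \in \pi_nX$. If $\langle\tau y, z\rangle = \langle y, x\rangle$ for all $y \in H^nX$, then $\langle y, \Phi(z)\rangle = \langle y, x\rangle$ for all $y \in H^nX$.
\end{enumerate}
\end{lemma}

\begin{proof}
The submodule of $H^*(MB_r)$ generated by $U$ is $C = \cA\otimes_{\cA_a}\ZZ_2$ \cite{BaM}. There is an $\cA$--linear map $C \to \cA$ of degree $t$ with $U \mapsto \tau$. It extends over $H^*(MB_r)$, because $\cA$ is injective as a module over itself \cite[Chapter 13]{Mar83}. For $r = 2$, the splitting of $MSpin$ in \cite{ABP} provides an $\cA$--linear retraction $\rho \colon H^*(MSpin) \to C$, and we take the extension to factor through $\rho$.

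For a bounded below spectrum $Y$ of finite type, every $\cA$--linear map $H^*Y \to \cA$ is induced by a map from a suspension of $H\ZZ_2$ \cite{Mar74}. So we obtain a map $H\ZZ_2 \to \Sigma^tMB_r$, and define $\Phi$ to be the effect on homotopy groups of
$$H\ZZ_2\wedge X \to \Sigma^tMB_r\wedge X \xrightarrow{\ \mu\ } \Sigma^tX.$$

(1) The class $y$ pulls back to $\tau\otimes y \in \cA\otimes H^*X$. Its value on $z \in \pi_{n+t}(H\ZZ_2\wedge X)$ is $\langle\chi(\tau)y, z\rangle$, where $\chi$ is the antipode. As $\chi$ preserves $\cA_a$, we have $\chi(\tau) = \tau$.

(2) Here $\Phi$ is a map of right $\pi_*MO$--modules. Since $\tau U \neq 0$ in $H^*(MO)$, its image contains $1$ by (1).

(3) By construction, $\langle y, \Phi(z)\rangle = \lambda((\rho\otimes 1)\mu^*y)$, where $\lambda$ is an $\cA$--linear functional on $C\otimes H^*X$ with $\lambda(U\otimes y) = \langle\tau y, z\rangle$. The subspace $U\otimes H^*X$ generates $C\otimes H^*X$ over $\cA$. So the hypothesis implies that $\lambda$ is the tensor product of the augmentation of $C$ with $\langle -, x\rangle$. The claim follows as $\mu$ is unital.
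\end{proof}

For the rest of this section, $r = 2$. Call a cohomology class \textit{invariant} if it is annihilated by $Sq^1$ and $Sq^2$.

\begin{lemma}\label{lifting}
Let $Y$ be $MO$ or $MSO$, let $X \to Y$ be a map of $MSpin$--modules, and let $I$ be the kernel of $H^*Y \to H^*X$. If $I$ has no non-zero invariant element of degree $n + 6$, then every $x \in \pi_nY$ of order two has the same Stiefel--Whitney numbers as a class in the image of $\pi_nX$.
\end{lemma}

\begin{proof}
The class $x$ factors through a map $\Sigma^nH\ZZ_2 \to Y$. The induced map $H^*Y \to \Sigma^n\cA$ sends $y \in H^nY$ to $\langle y, x\rangle$, and hence $\tau y$ to $\langle y, x\rangle\tau$. So $\tau y \mapsto \langle y, x\rangle$ is a well-defined functional on $\tau H^nY$.

The elements of $\tau H^nY$ are invariant, so this subspace meets $I$ trivially. We can therefore extend the functional to a class $z \in H_{n+6}(Y)$ which annihilates $I$. Then $z$ lifts to $H_{n+6}(X)$, so $\Phi(z)$ lifts to $\pi_nX$. Now apply Lemma \ref{transfer} (3).
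\end{proof}

Let $W$ be as in Theorem \ref{relations}. Choose an orientable bundle over $BW$ with $w_2 = q$, for instance a suitable sum of line bundles. Let $T$ be its Thom spectrum, and put $N = H^*(MSpin\wedge T)$.

\begin{lemma}\label{socle}
The module $N$ has no non-zero invariant element of degree at most four.
\end{lemma}

\begin{proof}
In this range, $H^*(MSpin)$ is spanned by $U$ and $w_4U$, and $Sq^2(w_4U) = w_6U \neq 0$. So an invariant element lies in $U\otimes H^*T$, and it suffices to consider $H^*T$.

An invariant element is a cycle for the derivation $Q_1 = Sq^1Sq^2 + Sq^2Sq^1$, and $Q_1U = \theta_1U$. Splitting $W$ into planes writes the complex $(H^*T, Q_1)$ as a tensor product of at least three complexes. On a plane with coordinates $u, v$ we have $\theta_1 = uv(u + v)$. So $Q_1U \neq 0$, and $Q_1(\ell U) = \ell(\ell^3 + \theta_1)U \neq 0$ for every non-zero linear form $\ell$. Each factor thus has no homology in degrees zero and one, and $H^*T$ has none in degrees below six.

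A non-zero invariant element of degree at most four must then be $Q_1U$ or $Q_1(\ell U)$, for a non-zero linear form $\ell$ on $W$. However,
$$Sq^2Q_1U = (\theta_2 + \theta_0\theta_1)U, \qquad Sq^1Q_1(\ell U) = \theta_1\ell^2U,$$
and both are non-zero by Theorem \ref{relations} (1).
\end{proof}

\begin{theorem}\label{main}
The smallest dimension of a closed oriented manifold which is not cobordant to a spin$^k$ manifold is $4, 5, 9, 9$ for $k = 1, 2, 3, 4$, and is $d_k - 1$ for $k \geq 5$.
\end{theorem}

\begin{proof}
In dimensions at most eight, $\Omega_*^{SO}$ is generated by products of complex projective spaces and the Wu manifold $SU(3)/SO(3)$, which is spin$^h$. Every spin$^4$ manifold is spin$^h$ \cite[Lemma 3.9]{AM}. The cases $k \leq 4$ now follow from the numbers $w_2^2$ of $\CP^2$, $w_2w_3$ of the Wu manifold, and $w_4w_5$ of their product, all of which are non-zero. From now on, let $k \geq 5$, and write $d = d_k$ and $\Omega = \Omega_k$.

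\textit{Dimensions below $d - 1$.} By Lemma \ref{kernel} and Theorem \ref{relations}, the map $H^*(MSO) \to N$ is injective in degrees at most $d + 5$, and sends $J_kU$ into $eN$. Multiplication by $e$ is injective on $N$ and commutes with $Sq^1$ and $Sq^2$. So by Lemma \ref{socle}, $J_kU$ has no non-zero invariant element of degree at most $d + 4$.

If $n \leq d - 2$, Lemmas \ref{lifting} and \ref{numbers} now show that every class of order two in $\Omega_n^{SO}$ contains a spin$^k$ manifold. So does every stably complex class, and these two kinds of classes generate $\Omega_n^{SO}$.

\textit{Dimension $d - 1$.} We first find $u \in K$ with $Sq^1u = \Omega$. We have $Sq^1\theta_0 = \theta_1$, $Sq^1\theta_1 = 0$, and $Sq^1\theta_j = \theta_{j-1}^2$ for $j \geq 2$. The generators $\theta_j' = \theta_j + \theta_0^{2^{j-1}-1}\theta_1$, for $j \geq 2$, satisfy $Sq^1\theta_2' = 0$ and $Sq^1\theta_{j+1}' = (\theta_j')^2$. So the $Sq^1$--homology of $K$ is $\ZZ_2[\theta_0^2]\otimes\Lambda(\theta_2')$, which is concentrated in degrees $0$ and $1$ mod $4$. As $Sq^1\Omega = 0$ and $d \equiv 3 \bmod 4$, the class $u$ exists.

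Since $\Omega$ is invariant, in $H^*(MSO)$ we have
$$\tau(uU) = Sq^2Sq^3(\Omega U) = \Omega w_5U \neq 0.$$
The class $uU$ satisfies the hypothesis of Lemma \ref{transfer} (1), because $u \in K$. Hence there is an oriented manifold of dimension $d - 1$ on which the Stiefel--Whitney number $u$ is non-zero.

It remains to show that $u$ vanishes on spin$^k$ manifolds. The image of $u$ in $H^{d-1}(BSO(k))$ is a $Sq^1$--cycle, since $\Omega \in \fp_k$. We claim it is a boundary. The $Sq^1$--homology of $H^*(BSO(k))$ is $\ZZ_2[w_2^2, w_4^2, \dots, w_{k-1}^2]$ for odd $k$, and $\ZZ_2[w_2^2, \dots, w_{k-2}^2, w_k]$ for even $k$. Unless $k \equiv 2 \bmod 4$, this is zero in degree $d - 1 \equiv 2 \bmod 4$.

Suppose $k \equiv 2 \bmod 4$. The $Sq^1$--homology injects into the cohomology of the classifying space of a maximal torus, where the ideal $\fm = (\theta_1, \theta_2, \dots)$ vanishes. So it is enough to see that $u \in \fm$. We have $Sq^1\fm \subset \fm^2$, and the Pfaffian $\Omega$ lies in $\fm^2$. On the other hand, $Sq^1\theta_0^{(d-1)/2} = \theta_0^{(d-3)/2}\theta_1$ does not lie in $\fm^2$. So $u$ has no term $\theta_0^{(d-1)/2}$, which proves the claim.

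Now let $M$ be a spin$^k$ manifold of dimension $d - 1$, with rank $k$ bundle $E$. Then $u(\nu) = u(E)$ is in the image of $Sq^1$, and is therefore zero as $M$ is orientable.
\end{proof}

\begin{example}
For $k = 5$, in the notation of Example \ref{five} we have $Sq^1s = 0$, $Sq^1y = s^2$, and $Sq^1z = y^2$. So we may take $u = y(z + \theta_0s^3)$. For even $n$, the Dold manifold $P(1, n)$ is orientable and has cohomology $\ZZ_2[c, h]/(c^2, h^{n+1})$, with $w_2 = h$ and $Sq^1h = ch$ \cite{Dold}. Consider the 26--manifold
$$M = P(1, 2)\times P(1, 4)\times\CP^6,$$
with cohomology generators $c_1, h_1, c_2, h_2, x$. Here $\theta_0 = h_1 + h_2 + x$, and $\theta_j = c_1h_1^{2^{j-1}} + c_2h_2^{2^{j-1}}$ for $j \geq 1$. It follows that $s^2 = 0$, and that
$$y = c_1h_1^2(h_2 + x)^2 + c_2h_2^2(h_1 + x)^2, \qquad z = c_2h_2^4x^4.$$
Thus $u = c_1c_2h_1^2h_2^4x^6 \neq 0$. So $M$ is not cobordant to a spin$^5$ manifold, while every oriented manifold of smaller dimension is.
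\end{example}

\section{$Pin^{k\pm}$ structures and highly connected targets}

In this section, cobordism is unoriented. Following \cite[Section 5]{AM}, a manifold is \textit{pin$^{k+}$} or \textit{pin$^{k-}$} if it carries an orientable rank $k$ bundle $E$ with $w_2(E)$ equal to $w_2(TM)$ or $w_2(TM) + w_1(TM)^2$ respectively.

\begin{theorem}\label{pin}
For $k \geq 5$ and either sign, the smallest dimension of a closed manifold which is not cobordant to a pin$^{k\pm}$ manifold is $d_k$. For odd $k \geq 5$, we have $\kappa_2(n) \leq k$ if and only if $n < d_k$.
\end{theorem}

\begin{proof}
Put $c = 3$ for pin$^{k+}$ and $c = 1$ for pin$^{k-}$. The condition says that $\nu$ is stably the sum of a spin bundle, an oriented rank $k$ bundle, and $c$ copies of a line bundle. So we need the image on homotopy groups of $MSpin^k\wedge S \to MO$, where $S$ is the Thom spectrum of $c$ times the tautological line bundle over $\RP^{\infty}$.

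Embed $K$ in $H^*(BO)$ by $\theta_0 = w_2 + \binom{c}{2}w_1^2$. We still have $P_2 = K[w_1]$, so by Lemma \ref{kernel} the kernel in cohomology is $JU$, where $J$ is generated by $\fp_k$. In particular, $\Omega_k$ vanishes on pin$^{k\pm}$ manifolds. On the other hand, $\tau(\Omega_kU) = \Omega_k\,\tau U \neq 0$ in $H^*(MO)$. So by Lemma \ref{transfer} (1), $\Omega_k$ is non-zero on some manifold of dimension $d_k$.

As before, the map $H^*(MO) \to N\otimes H^*S$ is injective in degrees at most $d_k + 5$, and sends $JU$ to multiples of $e$. The module $H^*S$ has a basis $x^jU$, $j \geq 0$, with $Sq^1U = xU$. Suppose $g = \sum g_j\otimes x^jU$ is a non-zero invariant element of degree at most five. The first non-zero $g_j$ is invariant, so by Lemma \ref{socle} we have $g = g_0\otimes U$. But then $Sq^1g = g_0\otimes xU \neq 0$, a contradiction. Hence $JU$ has no non-zero invariant element of degree at most $d_k + 5$, and Lemma \ref{lifting} applies for every $n < d_k$.

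Finally, $M$ embeds in a spin manifold with codimension $k$ if and only if there is a rank $k$ bundle $E'$ with the same $w_1$ and $w_2$ as $\nu$. For odd $k$, tensoring with $\det TM$ matches such bundles with orientable bundles $E$ satisfying $w_2(E) = w_2(\nu) + \binom{k}{2}w_1(\nu)^2$. So the condition is pin$^{k-}$ for $k \equiv 1 \bmod 4$, and pin$^{k+}$ for $k \equiv 3 \bmod 4$.
\end{proof}

We now let $r$ be arbitrary. Considering normal bundles and their total spaces shows that $M$ embeds in an $r$--parallelisable manifold with codimension $k$ if and only if $\nu$ is stably the sum of a rank $k$ bundle and a bundle which lifts to $B_r$. So Question \ref{Q2} concerns the map
\begin{equation}\label{map}
MB_r\wedge\Sigma^{-k}MO(k) \to MO.
\end{equation}
Let $a$ and $t$ be as in section 4, and let $g(n)$ be the number of integers $0 \leq i < n$ with $\alpha(i) \leq a$. By Lemma \ref{kernel}, this is the number of polynomial generators of $P_r$ of degree at most $n$. Note that $g(2^s) = \sum_{j \leq a}\binom{s}{j}$.

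\begin{theorem}\label{tower}
For all $r \geq 1$ and all $n$, we have $\kappa_r(n) \leq g(n + t)$. For fixed $r$, as $n \to \infty$,
$$(1 - o(1))\frac{(\log_2 n)^a}{(a+1)!} \leq \kappa_r(n) \leq (1 + o(1))\frac{(\log_2 n)^a}{a!}.$$
\end{theorem}

\begin{proof}
For the upper bound, we adapt the usual dimension argument for the subgroup of an algebraic group generated by a curve. Let $P \subset P_r$ be the subalgebra generated by the elements of degree at most $n + t$. It is a Hopf subalgebra of Krull dimension $k = g(n + t)$. Let $\fq_j$ be the kernel of $P \to H^*(BO(j))$. These ideals are prime, they decrease with $j$, and their intersection is zero.

The Whitney sum map $H^*(BO(j+1)) \to H^*(BO(j))\otimes H^*(BO(1))$ is injective. So $\fq_{j+1}$ is the kernel of the coproduct $P \to P/\fq_j\otimes P/\fq_1$, and is determined by $\fq_j$. It follows that the chain decreases strictly until it reaches zero, and hence $\fq_k = 0$.

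By Lemma \ref{kernel}, the map \eqref{map} is then injective on cohomology, and so surjective on homology, in degrees at most $n + t$. By Lemma \ref{transfer} (2) and the naturality of $\Phi$, it is surjective on homotopy groups in degrees at most $n$.

For the lower bound, put $m = \lfloor n/2^{a+1}\rfloor$ and $L = \lfloor\log_2(m/g(m))\rfloor$, so that $L = (1 - o(1))\log_2 n$. Consider the monomials in the generators of $P_r$ of degree $i \leq 2^L$ in which the generator of degree $i$ has exponent less than $2^L/i$. They have degree at most $m$, and the base two logarithm of their number is at least
$$\sum_i\big(L - \lceil\log_2 i\rceil\big) = \sum_{s < L}g(2^s) \geq \binom{L}{a+1}.$$
Meanwhile, the part of $H^*(BO(k))$ of degree at most $m$ has dimension at most $(m + 1)^k$. So if $k\log_2(m + 1) < \binom{L}{a+1}$, some non-zero homogeneous $y \in P_r$ of degree at most $m$ vanishes in $H^*(BO(k))$.

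The class $y' = y^{2^{a+1}}$ has degree at most $n$, and vanishes on every manifold which embeds in an $r$--parallelisable manifold with codimension $k$. It is annihilated by the elements of $\cA_a$ of positive degree, so $\tau(y'U) = y'\,\tau U \neq 0$ in $H^*(MO)$. By Lemma \ref{transfer} (1), $y'$ is a non-zero Stiefel--Whitney number of some closed manifold. Hence $\kappa_r(n) > k$, which gives the lower bound.
\end{proof}

\begin{remark}
If $k > r$ and $\dim M > r$, the ambient manifold can be taken to be closed and $r$--connected. Namely, replace it by the sphere bundle of $E\oplus\eps^1$, where $E$ is the normal bundle, and perform surgery on spheres of dimension at most $r$. These miss $M$ by general position.
\end{remark}

Theorem \ref{pin} shows that the upper bound in Theorem \ref{tower} is asymptotically sharp for spin targets. For string targets, the constant in front of $(\log_2 n)^2$ lies between $\tfrac{1}{6}$ and $\tfrac{1}{2}$, and we have not determined it.

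\begin{thebibliography}{KMS05}

\bibitem[AL23]{AL} D. Artacho and M.-A. Lawn, \textit{Generalised spin$^r$ structures on homogeneous spaces}, arXiv:2303.05433.

\bibitem[AM21]{AM} M. Albanese and A. Milivojevi\'c, \textit{Spin$^h$ and further generalisations of spin}, J. Geom. Phys. 164 (2021), 104174; corrigendum, 184 (2023), 104709. Numbering as in arXiv:2008.04934.

\bibitem[ABP67]{ABP} D. W. Anderson, E. H. Brown, Jr., and F. P. Peterson, \textit{The structure of the Spin cobordism ring}, Ann. of Math. 86 (1967), 271--298.

\bibitem[BaM81]{BaM} A. P. Bahri and M. E. Mahowald, \textit{Stiefel--Whitney classes in $H^*BO\langle\phi(r)\rangle$}, Proc. Amer. Math. Soc. 83 (1981), 653--655.

\bibitem[Br71]{Brown} R. L. W. Brown, \textit{Immersions and embeddings up to cobordism}, Canad. J. Math. 23 (1971), 1102--1115.

\bibitem[BM23]{BM} J. Buchanan and S. McKean, \textit{KSp-characteristic classes determine Spin$^h$ cobordism}, arXiv:2312.08209.

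\bibitem[Co85]{Cohen} R. L. Cohen, \textit{The immersion conjecture for differentiable manifolds}, Ann. of Math. 122 (1985), 237--328.

\bibitem[Do56]{Dold} A. Dold, \textit{Erzeugende der Thomschen Algebra $\mathfrak{N}$}, Math. Z. 65 (1956), 25--35.

\bibitem[KMS05]{KMS} P. H. Kropholler, S. Mohseni Rajaei, and J. Segal, \textit{Invariant rings of orthogonal groups over $\mathbb{F}_2$}, Glasg. Math. J. 47 (2005), 7--54.

\bibitem[Ma74]{Mar74} H. R. Margolis, \textit{Eilenberg--Mac Lane spectra}, Proc. Amer. Math. Soc. 43 (1974), 409--415.

\bibitem[Ma83]{Mar83} H. R. Margolis, \textit{Spectra and the Steenrod algebra}, North-Holland, 1983.

\bibitem[Mi23]{Mills} K. Mills, \textit{The structure of the Spin$^h$ bordism spectrum}, arXiv:2306.17709.

\bibitem[MM65]{MM} J. W. Milnor and J. C. Moore, \textit{On the structure of Hopf algebras}, Ann. of Math. 81 (1965), 211--264.

\bibitem[St63]{St63} R. E. Stong, \textit{Determination of $H^*(BO(k, \dots, \infty), \ZZ_2)$ and $H^*(BU(k, \dots, \infty), \ZZ_2)$}, Trans. Amer. Math. Soc. 107 (1963), 526--544.

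\bibitem[St68]{Stong} R. E. Stong, \textit{Notes on cobordism theory}, Princeton University Press, 1968.

\end{thebibliography}

\end{document}
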